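\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtcolorbox{graybox}{colback=black!8,frame hidden,enhanced,arc=0pt}
\newtcolorbox{algbox}{colback=white,colframe=black,arc=0pt,boxrule=1pt}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PG}{\texttt{PricedGreedy}}
\newcommand{\SM}{\texttt{SlotMatching}}

\title{Weighted Stochastic Matching on General Graphs:\\ Beyond the Contention Resolution Barrier}
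\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In the \emph{query commit} model, every edge of a weighted graph is present independently with a known probability. An algorithm tests edges one at a time and must keep each edge that it finds. On bipartite graphs the approximation ratio has risen well past $1-1/e$. On general graphs the best known ratio is $0.535$. It comes from a type of contention resolution scheme whose guarantee cannot exceed $(1+e^{-2})/2<0.568$.

\smallskip
We give a polynomial-time $0.59$-approximation for all weighted graphs, which also holds in the price of information model. The algorithm puts a price on each vertex and runs greedy on the reduced weights. We also give a $0.77$-approximation when all edge probabilities are below an absolute constant, and show that no algorithm beats $3/4$ on such instances if the edges may be correlated. For small probabilities, this separates stochastic matching from oblivious matching.

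\tableofcontents

\section{Introduction}

We study the weighted \emph{stochastic matching} problem in the \emph{query commit} model. The input is a graph $G=(V,E)$ in which edge $e$ has weight $w_e$ and is realized independently with probability $p_e$. The algorithm may query any edge whose end-points are both unmatched. If the edge is realized, it enters the matching for good. The benchmark is the expected maximum weight of a matching of realized edges. A main motivation for the model is kidney exchange~\cite{CIKMR}, where the graph is not bipartite.

Most of the progress has nevertheless been on bipartite graphs. Gamlath, Kale, and Svensson~\cite{GKS} obtained the ratio $1-1/e$, and Derakhshan and Farhadi~\cite{DF} were the first to exceed it. The ratio then rose to $0.641$~\cite{CHLT}, $0.659$~\cite{HSWZ}, and $0.698$~\cite{PT}. For general graphs, Fu et al.~\cite{FTWWZ} obtained $8/15$, and MacRury and Ma~\cite{MM} improved this to $0.535$. Both results use a reduction to contention resolution with random-order vertex arrivals, and no scheme of that kind guarantees more than $(1+e^{-2})/2\approx0.5677$~\cite{FTWWZ,MM}. We pass this barrier with a different algorithm.

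\begin{graybox}
\textbf{Main Theorem.} (See Theorem~\ref{thm:main}.) Weighted stochastic matching on general graphs has a polynomial-time $0.59$-approximation in the query commit model.
\end{graybox}

This ratio also exceeds the $0.573$ that Costello et al.~\cite{CTT} obtained for unweighted graphs. On triangle-free graphs the same algorithm achieves $1-1/e-\eps$, where $0.563$ was known~\cite{MM}.

Our second result concerns a question of Derakhshan and Farhadi~\cite{DF}: is the stochastic problem strictly easier than \emph{oblivious matching}, in which an adversary chooses the realized edges? The two best bipartite ratios above are attained by algorithms that ignore the probabilities, so they give no evidence of a gap. We show that there is a gap when the probabilities are small.

\begin{graybox}
\textbf{Small probabilities.} (See Theorems~\ref{thm:small} and~\ref{thm:hard}.) There is a constant $p_0>0$ such that weighted simple graphs with all $p_e\le p_0$ admit a polynomial-time $0.77$-approximation. If the edges may be correlated, then no algorithm guarantees more than $3/4$, even on unweighted bipartite graphs with a known distribution and all $p_e\le p_0$.
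\end{graybox}

We fall short of two natural goals. We do not reach $1-1/e$ on all graphs, and we do not separate the two models for unrestricted probabilities.

\subsection{Our Techniques}

\paragraph{Prices and proposals.} Give each vertex $v$ a price $y_v\ge0$, and query the edges $uv$ in decreasing order of the score $w_{uv}-y_u-y_v$, stopping at zero. Say that $v$ \emph{proposes} along its first realized edge. Nothing can match $v$ before that edge, so the vertex at the other end is certain to be matched. This observation does not need bipartiteness.

We choose prices so that every vertex receives a proposal with probability at most $\alpha\approx0.59$, with equality if its price is positive. Such prices are a fixed point of a map that does not expand $\ell_\infty$ distances, so they can be approximated efficiently. The algorithm then collects an $\alpha$ fraction of the prices. It also collects an $\alpha$ fraction of the scores, provided that proposals rarely collide. This last condition is an unweighted statement, and it only has to hold in total over the vertices. A contention resolution scheme needs a guarantee for every edge.

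Greedy with weights modified at the vertices is standard in oblivious matching~\cite{TWZ,HSWZ,PT}, and Peng and Tang~\cite{PT} describe their version through proposals. Their modifications are random, whereas ours are computed from the probabilities.

\paragraph{Handling triangles.} In a triangle-free graph, the proposals to a vertex $u$ are independent, which gives $1-1/e$. If two neighbors of $u$ are adjacent, then the edge between them can divert both at once, so their proposals are positively correlated. The generalized H\"older inequality~\cite{Finner} bounds this effect through the full variance of each neighbor's chance of proposing. We prove that it suffices to pay for the part of the variance explained by single edges (Lemma~\ref{lem:product}). The proof combines resampling with Harris's inequality, in the spirit of covariance bounds for associated variables~\cite{Newman}. What remains is an inequality about the edges at one vertex (Lemma~\ref{lem:star}).

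\paragraph{Small probabilities.} Here we round the LP of Gamlath et al.~\cite{GKS}. Suppose that the end-points of an edge are unmatched independently, with probabilities $q_u$ and $q_v$. Each unit of matching probability then uses up $1/(q_uq_v)\le(q_u^{-2}+q_v^{-2})/2$ units of $p_e$. The right-hand side splits over the two end-points. This gives a potential function, and local search on it finds a schedule within every edge's budget. We carry out the schedule with the adaptive rescaling that Blikstad, Svensson, Vintan, and Wajc~\cite{BSVW} introduced for online edge coloring.

\subsection{Further Related Work}

Chen et al.~\cite{CIKMR} introduced the model with a limit on the number of queries at each vertex; see~\cite{DGM} for recent work on that version. Costello et al.~\cite{CTT} dropped the limit and proved an upper bound of $0.898$. For unweighted and vertex-weighted bipartite graphs, the ratio $0.705$ is known~\cite{CHS}. Small probabilities have been studied for contention resolution~\cite{MMN}, and in that regime the scheme of~\cite{MM} gives $0.540$.

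For oblivious matching on general graphs, the known ratios are $0.501$ with edge weights~\cite{TWZ} and $0.560$ without~\cite{DY}. Huang et al.~\cite{HSWZ} prove upper bounds of $0.7961$ for bipartite graphs and $0.7583$ for general graphs. The price of information model, in which queries have costs but carry no commitment, is due to Singla~\cite{Singla}. We treat it in Appendix~\ref{app:poi}.

\section{Preliminaries}

The graph has $n$ vertices and $m$ edges, and weights and probabilities are positive. Parallel edges are allowed except in Section~\ref{sec:small}. We write $\opt$ for the expected maximum weight of a realized matching and $\alg$ for the expected weight of the algorithm's matching. We scale the weights so that $\max_ep_ew_e=1$, and hence $\opt\ge1$. Algorithms may draw uniform real numbers; rounding these to polynomially many bits has a negligible effect.

\begin{fact}[Harris~\cite{Harris}]\label{fact:harris}
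Let $A$ and $B$ be bounded functions of independent real random variables. If $A$ is nonincreasing and $B$ is nondecreasing in every variable, then $\E[AB]\le\E[A]\,\E[B]$.
\end{fact}

\paragraph{General notations.} The letters $u,v,r$ denote vertices, and $E_v$ is the set of edges at $v$. For a vector $x$ on the edges, $x(F)=\sum_{e\in F}x_e$. Fix a small constant $\eps>0$ and let $\eta=\eps/n$. Every pair $\{u,v\}$ of distinct vertices gets an independent noise $\xi_{uv}$, uniform on $[0,\eta]$. Let
\[
W_{uv}=\max\{w_e: e\text{ is a realized edge between }u\text{ and }v\}-\xi_{uv},
\]
where the maximum is $0$ if there is no such edge. The variables $W_{uv}$ are independent and have densities bounded by $1/\eta$. We ignore ties among them, which have probability zero.

\paragraph{Organization of the paper.} Section~\ref{sec:prices} defines the prices and the algorithm \PG. Section~\ref{sec:properties} bounds collisions between proposals, and Section~\ref{sec:analysis} proves the Main Theorem. Section~\ref{sec:small} treats small probabilities and can be read on its own.

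\section{The Prices and the Algorithm}\label{sec:prices}

Fix prices $y\in\mathbb{R}_{\ge0}^V$. The \emph{score} of a pair is $C_{uv}=W_{uv}-y_u-y_v$. Let $M_v=\max\{0,\max_{u}C_{uv}\}$. We say that $v$ \emph{proposes} to $u$, with score $C_{uv}$, if $C_{uv}=M_v>0$. For $t\ge0$ define
\[
P_u(t)=\Pr[u\text{ receives a proposal with score}>t],\qquad N(t)=\sum_v\Pr[M_v>t].
\]
Thus $N(t)$ is the expected number of proposals with score above $t$. Any prices give an upper bound on the optimum.

\begin{lemma}\label{lem:upper}
$\opt\le\sum_vy_v+\frac12\int_0^\infty N(t)\dd t+\eps$.
\end{lemma}
\begin{proof}
A realized edge between $u$ and $v$ has weight at most $W_{uv}+\eta\le y_u+y_v+(M_u+M_v)/2+\eta$. Sum this over an optimal matching and take expectations.
\end{proof}

\begin{definition}[balanced prices]
The prices are $\alpha$-balanced if $P_u(0)\le\alpha+2\eps$ for every $u$, and $P_u(0)\ge\alpha-2\eps$ for every $u$ with $y_u>\eta$.
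\end{definition}

\begin{lemma}\label{lem:prices}
For all constants $\alpha\in(1/2,1)$ and $\eps>0$, there is a polynomial-time algorithm that makes no queries and returns $\alpha$-balanced prices with probability at least $1-\eps$.
\end{lemma}

The proof is in Appendix~\ref{app:omitted}. We can now state the algorithm.

\begin{algbox}
\textbf{Algorithm 1.} \PG$(G,\alpha)$
\begin{enumerate}
\item Compute prices $y$ by Lemma~\ref{lem:prices}. Then draw fresh noises $\xi_{uv}$.
\item Give each edge $e$ between $u$ and $v$ the priority $w_e-\xi_{uv}-y_u-y_v$.
\item Go over the edges of positive priority in decreasing order, and query each edge whose end-points are both unmatched.
\end{enumerate}
\end{algbox}

The matched pairs are exactly those that greedy selects among the pairs of positive score, in decreasing order of score.

\begin{observation}\label{obs:proposal}
If $v$ proposes to $u$, then \PG{} matches $u$ in a pair of score at least $C_{uv}$.
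\end{observation}
\begin{proof}
The pair $uv$ is the first pair at $v$, so $v$ is unmatched when it is reached. Either $u$ was matched earlier or it is now matched to $v$.
\end{proof}

\section{Properties of PricedGreedy}\label{sec:properties}

This section proves the following lemma, which holds for arbitrary prices. With independent proposals it would hold with $1$ in place of $0.8925$.

\begin{lemma}\label{lem:key}
Fix $t\ge0$. If $P_u(t)\le0.6$ for every $u$, then
\[
\sum_u-\ln\bigl(1-P_u(t)\bigr)\ge0.8925\,N(t).
\]
\end{lemma}

We first bound the probability that a vertex receives no proposal by a product with one factor per sender. We then bound the product of the factors that belong to one sender.

\subsection{The Proposals to One Vertex}

\begin{lemma}\label{lem:product}
Let $U$ be a finite set, and let $X_{vr}=X_{rv}$ be independent real random variables indexed by the pairs of $U$. For $v\in U$ let $\phi_v=g_v(\max_{r\ne v}X_{vr})$, where $g_v:[-\infty,\infty)\to[0,1]$ is nondecreasing. Let $\mu_v=\E[\phi_v]>0$ and $\sigma_{vr}^2=\Var\bigl(\E[\phi_v\mid X_{vr}]\bigr)$. Then
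\[
\E\Bigl[\prod_{v\in U}\phi_v\Bigr]\le\prod_{v\in U}\Bigl(\mu_v^2+\sum_{r\ne v}\sigma_{vr}^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
For $S\subseteq U$ let $Z(S)=\E[\prod_{v\in S}\phi_v]$. We first show that for every $v\in S$,
\begin{equation}\label{eq:rec}
Z(S)\le\mu_vZ(S-v)+\sum_{r\in S-v}\sigma_{vr}\sigma_{rv}\,Z(S-v-r).
\end{equation}
Let $\Phi=\prod_{r\in S-v}\phi_r$. Replace the arguments $X_{vr}$ of $\phi_v$ by independent copies $X'_{vr}$, one at a time, and leave $\Phi$ unchanged. Let $\Delta_r$ be the value of $\phi_v$ just before the step for $r$ minus its value just after. At the end $\phi_v$ is independent of $\Phi$, so
\[
Z(S)-\mu_vZ(S-v)=\sum_{r\ne v}\E[\Delta_r\Phi].
\]
Exchanging $X_{vr}$ and $X'_{vr}$ preserves the joint distribution and negates $\Delta_r$. If $r\notin S$, the exchange does not change $\Phi$, so the term for $r$ is zero. If $r\in S$, it changes only the factor $\phi_r$, say to $\phi_r'$. With $\Delta_r'=\phi_r-\phi_r'$ we get
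\[
\E[\Delta_r\Phi]=\tfrac12\,\E\Bigl[\Delta_r\Delta'_r\prod_{u\in S-v-r}\phi_u\Bigr].
\]

Condition on $X_{vr}$ and $X'_{vr}$. For a nondecreasing $g$ and $x\ge x'$, the difference $g(\max\{x,c\})-g(\max\{x',c\})$ is nonnegative and nonincreasing in $c$. Hence $\Delta_r$ and $\Delta_r'$ have the same sign, and their product is nonincreasing in all the remaining variables. The product over $u$ is nondecreasing in those variables and does not involve $X_{vr}$ or $X'_{vr}$. Fact~\ref{fact:harris} gives
\[
\E[\Delta_r\Phi]\le\tfrac12\,\E[\Delta_r\Delta_r']\,Z(S-v-r).
\]
Given $X_{vr}$ and $X'_{vr}$, the two differences depend on disjoint sets of variables. Therefore
\[
\tfrac12\,\E[\Delta_r\Delta_r']=\Cov\bigl(\E[\phi_v\mid X_{vr}],\,\E[\phi_r\mid X_{vr}]\bigr)\le\sigma_{vr}\sigma_{rv},
\]
which proves~\eqref{eq:rec}.

Now let $T_v(S)=\mu_v^2+\sum_{r\in S-v}\sigma_{vr}^2$. We prove $Z(S)^2\le\prod_{v\in S}T_v(S)$ by induction on $|S|$. The empty set is trivial. Otherwise pick $v\in S$, and write $A_r=T_r(S-v)$ for $r\in S-v$. Since $T_r$ is monotone in its argument, \eqref{eq:rec} and the induction hypothesis give the first inequality below. The second is Cauchy--Schwarz.
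\begin{align*}
Z(S)^2&\le\Bigl(\mu_v+\sum_r\sigma_{vr}\frac{\sigma_{rv}}{\sqrt{A_r}}\Bigr)^2\prod_rA_r
\le T_v(S)\Bigl(1+\sum_r\frac{\sigma_{rv}^2}{A_r}\Bigr)\prod_rA_r\\
&\le T_v(S)\prod_r(A_r+\sigma_{rv}^2)=\prod_{u\in S}T_u(S).\qedhere
\end{align*}
\end{proof}

\subsection{The Proposal of One Vertex}

\begin{lemma}\label{lem:star}
Let $C_1,\dots,C_d$ be independent real random variables with densities, and let $t\in\mathbb{R}$. Let $\mathcal A_i$ be the event that $C_i$ is the largest of them and exceeds $t$. Define
\[
f_i=\Pr[\mathcal A_i],\qquad V_i=\sum_{j\ne i}\Var\bigl(\Pr[\mathcal A_i\mid C_j]\bigr).
\]
If every $f_i\le0.6$, then $\sum_i\ln\bigl((1-f_i)^2+V_i\bigr)\le-1.785\sum_if_i$.
\end{lemma}

We reduce the lemma to a calculus inequality, proved in Appendix~\ref{app:omitted}. Define
\[
J_\omega(f)=f^2\int_0^{(1-f)/f}\max\Bigl\{\frac{\omega}{1+x},\ \frac{2.2}{(1+x)(1+3x)}+0.4\Bigr\}\dd x .
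\]

\begin{claim}\label{clm:calc}
For every $f\in(0,0.6]$ there is an $\omega\in(0,2.2]$ such that for all $V\ge0$,
\[
\ln\bigl((1-f)^2+V\bigr)-\omega V+J_\omega(f)-0.2f(1-f)+1.785f\le0.
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Indices with $f_i=0$ contribute nothing to the sums below. For the others, let $\omega_i$ be the value that Claim~\ref{clm:calc} assigns to $f_i$. By the claim, it suffices to show
\begin{equation}\label{eq:goal}
\sum_i\omega_iV_i\le\sum_i\bigl(J_{\omega_i}(f_i)-0.2f_i(1-f_i)\bigr).
\end{equation}

\emph{A formula for the variances.} Let $F_i$ be the distribution function of $C_i$. For $c\ge t$ define
\[
s(c)=\prod_iF_i(c),\qquad a_i(c)=\Pr[\mathcal A_i\text{ and }C_i\le c],\qquad z_i(c)=s(c)-a_i(c).
\]
Then $s=s(t)+\sum_ia_i$. So $a_i$ increases from $0$ to $f_i$, and $z_i=s(t)+\sum_{j\ne i}a_j$ increases from $s(t)$ to $1-f_i$. All integrals over $c$ are taken where $c>t$ and $s(c)>0$. In this range $\mathrm{d}a_j=s\dd F_j/F_j$.

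For $j\ne i$ we have $\Pr[\mathcal A_i\mid C_j]=\int\mathbf 1[C_j<c]\dd a_i(c)/F_j(c)$. Computing the covariance of two such indicators and using $1/F_j(c)-1=\int_c^\infty\mathrm{d}F_j/F_j^2$, we obtain
\[
\Var\bigl(\Pr[\mathcal A_i\mid C_j]\bigr)
=\iint\Bigl(\frac1{F_j(\max\{c,c'\})}-1\Bigr)\dd a_i(c)\dd a_i(c')
=\int\frac{a_i^2}{F_j^2}\dd F_j=\int\frac{a_i^2}{sF_j}\dd a_j .
\]
If $C_j$ is the only variable above $c$, then $\mathcal A_j$ occurs. Hence $f_j-a_j\ge s(1-F_j)/F_j$, that is, $1/F_j\le1+(f_j-a_j)/s$. We substitute this bound, group the first resulting term by $i$, and group the second by $j$. Since $\sum_{j\ne i}\mathrm{d}a_j=\mathrm{d}z_i$ and $\sum_{i\ne j}\omega_ia_i^2\le2.2z_j^2$,
\begin{equation}\label{eq:split}
\sum_i\omega_iV_i\le\sum_i\Bigl(\omega_i\int\frac{a_i^2}{s}\dd z_i+2.2\int\frac{z_i^2(f_i-a_i)}{s^2}\dd a_i\Bigr).
\end{equation}
We also have
\begin{equation}\label{eq:mult}
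0\le\int_{s(t)}^1(2s-1)\dd s=\sum_i\int(2z_i+2a_i-1)\dd a_i=\sum_i\Bigl(2\int z_i\dd a_i-f_i(1-f_i)\Bigr).
\end{equation}
Add $0.2$ times~\eqref{eq:mult} to~\eqref{eq:split}. To get~\eqref{eq:goal}, it remains to prove the following for each index, which we now omit:
\begin{equation}\label{eq:path}
\omega\int\frac{a^2}{z+a}\dd z+\int\Bigl(2.2\,\frac{z^2(f-a)}{(z+a)^2}+0.4z\Bigr)\dd a\le J_\omega(f).
\end{equation}

\emph{Bounding one index.} The integrals in~\eqref{eq:path} run along a monotone path in the $(z,a)$-plane that ends at $(1-f,f)$. We may start the path at $(0,0)$, because a segment with $a=0$ adds nothing. Let $a(z)$ be the height of the path at $z$, which is well defined for almost every $z$. Write the second integrand as the integral of its $z$-derivative and exchange the order of integration. The left side of~\eqref{eq:path} becomes $\int_0^{1-f}H(z,a(z))\dd z$, where
\[
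H(z,a)=\frac{\omega a^2}{z+a}+\int_a^f\Bigl(\frac{4.4\,zb(f-b)}{(z+b)^3}+0.4\Bigr)\dd b .
\]
For $z>0$ and $0<a<f$,
\[
\frac{\partial H}{\partial a}=\frac{a(a+2z)}{(z+a)^2}\left[\omega-\frac{4.4\,z(f-a)}{(z+a)(a+2z)}-\frac{0.4}{1-z^2/(z+a)^2}\right].
\]
The bracket is increasing in $a$, so $H(z,\cdot)$ is largest at $a=0$ or at $a=f$. With $x=z/f$, these two values are
\[
H(z,f)=\frac{\omega f}{1+x},\qquad H(z,0)=f\bigl(2.2\,\psi(x)+0.4\bigr),\qquad
\psi(x)=\frac{1+2x}{1+x}-2x\ln\Bigl(1+\frac1x\Bigr).
\]
Finally, $\psi(x)\le\frac1{(1+x)(1+3x)}$. Indeed, this is equivalent to
\[
\ln\Bigl(1+\frac1x\Bigr)-\frac1{4(1+x)}-\frac9{4(1+3x)}\ge0 .
\]
The left side tends to $0$ as $x\to\infty$, and its derivative is $-1/\bigl(x(1+x)^2(1+3x)^2\bigr)<0$. Integrating over $z=fx$ gives~\eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\mathcal A_{vu}$ be the event that $v$ proposes to $u$ with score above $t$. Put
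\[
f_{vu}=\Pr[\mathcal A_{vu}],\qquad V_{vu}=\sum_{r\ne u,v}\Var\bigl(\Pr[\mathcal A_{vu}\mid C_{vr}]\bigr).
\]
Then $f_{vu}\le P_u(t)\le0.6$ and $\sum_{v,u}f_{vu}=N(t)$.

Fix $u$ and condition on the scores of the pairs that avoid $u$. The events $\mathcal A_{vu}$ become independent, and $\mathcal A_{vu}$ fails with probability $\phi_v=g_v(\max_{r\ne u,v}C_{vr})$, where $g_v(x)=\Pr[C_{uv}\le\max\{t,x\}]$. Lemma~\ref{lem:product} with $U=V-u$ gives
\[
-\ln\bigl(1-P_u(t)\bigr)\ge-\frac12\sum_{v\ne u}\ln\bigl((1-f_{vu})^2+V_{vu}\bigr).
\]
Sum over $u$. For each $v$, apply Lemma~\ref{lem:star} to the scores of the pairs at $v$. The total is at least $\frac12\cdot1.785\,N(t)$.
\end{proof}

\section{Analysis of PricedGreedy}\label{sec:analysis}

\begin{theorem}[Main Theorem]\label{thm:main}
With $\alpha=0.5902$ and $\eps=10^{-5}$, \PG{} runs in polynomial time and satisfies $\alg\ge0.59\,\opt$ on every graph. With $\alpha=1-1/e$, it satisfies $\alg\ge(1-1/e-O(\eps))\,\opt$ on every triangle-free graph.
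\end{theorem}
\begin{proof}
Fix any $\alpha$-balanced prices. A matched edge between $u$ and $v$ has weight at least $W_{uv}=(y_u+C_{uv}/2)+(y_v+C_{uv}/2)$. Credit each end-point with its own term. By Observation~\ref{obs:proposal}, the expected weight of the matching is at least
\begin{equation}\label{eq:alg}
\sum_uy_uP_u(0)+\frac12\int_0^\infty\sum_uP_u(t)\dd t .
\end{equation}
Since the prices are balanced, the first sum is at least $0.5901(\sum_uy_u-\eps)$. Moreover, $P_u(t)\le P_u(0)\le0.5903$. The function $-\ln(1-x)/x$ is increasing and $-\ln(1-0.5903)<0.8925$, so Lemma~\ref{lem:key} gives
\[
\sum_uP_u(t)\ge\frac{0.5903}{0.8925}\sum_u-\ln\bigl(1-P_u(t)\bigr)\ge0.5903\,N(t).
\]
By Lemma~\ref{lem:upper} and $\opt\ge1$, the value~\eqref{eq:alg} is at least $0.5901(1-2\eps)\opt$. The prices are balanced with probability at least $1-\eps$, and $0.5901(1-3\eps)>0.59$.

Now suppose that $G$ is triangle-free. Pairs without an edge never have a positive score. So the proposals of different neighbors of $u$ depend on disjoint sets of pairs and are independent. Thus $-\ln(1-P_u(t))\ge\sum_vf_{vu}$, and $\sum_u-\ln(1-P_u(t))\ge N(t)$. The same calculation with $\alpha=1-1/e$ proves the second statement.
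\end{proof}

\section{Small Probabilities}\label{sec:small}

In this section $G$ is simple and $p_e\le p_0$ for all $e$. Let $K$ be a large integer constant and $\delta=1/K$. We take $p_0\le\delta^4$. Constants hidden in $O(\cdot)$ are absolute.

\subsection{The Linear Program}

Let $\lambda_e=-\ln(1-p_e)$. The LP of Gamlath et al.~\cite{GKS} is
\[
\max_{x\ge0}\ \sum_ew_ex_e\qquad\text{s.t.}\qquad x(F)\le1-\exp(-\lambda(F))\quad\forall v\in V,\ F\subseteq E_v .
\]
The edge marginals of the optimal matching are feasible, so the LP value is at least $\opt$. Separation is submodular minimization, so an optimal $x$ can be found in polynomial time. Neither fact uses bipartiteness.

We first handle the edges with $p_e\le\delta/m$. We query them in any order and stop the whole algorithm if one is realized. Each of them is matched with probability at least $(1-\delta)p_e\ge(1-\delta)x_e$. With probability at least $1-\delta$ none is realized. Hence, at the loss of a factor $1-\delta$, we may assume that all $p_e>\delta/m$.

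Let $\beta=0.77004$, $z_e=\beta x_e$, and $\varphi(a)=a/(1-a)$.

\begin{observation}\label{obs:phi}
For every $v$ and $F\subseteq E_v$, we have $\varphi(z(F))\le\lambda(F)$.
\end{observation}
\begin{proof}
It suffices to show that $h(T)=(1+T)(1-e^{-T})/T$ is at most $1/\beta$ for $T>0$. The derivative of $h$ has the sign of $1+T+T^2-e^T$. This changes sign once, from positive to negative, at some $T^*>1.79$. There $h$ equals $(1+T^*)^2/(1+T^*+T^{*2})$. This expression decreases beyond $1$, so it is at most $7.7841/5.9941<1/\beta$.
\end{proof}

\subsection{The Rounding Procedure}

Time is divided into slots, indexed by the integers up to $K$. A \emph{schedule} gives each edge an integer $c_e\ge0$ and the window $I_e=\{1-c_e,\dots,K-c_e\}$. The edge puts mass $z_e/K$ in each slot of its window. Let $\ell_v(t)$ be the total mass of $E_v$ in the slots up to $t$, and let $q_v(t)=1-\ell_v(t-1)$. Then $q_v(t)\ge1-\beta>0.229$ and $\ell_v(t)-\ell_v(t-1)\le\delta$. The \emph{usage} of $e=uv$ is
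\[
U_e=\sum_{t\in I_e}\frac{z_e}{K\,q_u(t)\,q_v(t)} .
\]

\begin{lemma}\label{lem:schedule}
A schedule with $U_e\le(1+\delta)\lambda_e$ for all $e$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with all $c_e=0$. While some edge violates the bound, increase its $c_e$ by one. Consider
\[
\Psi=\sum_e\lambda_ec_e-\frac12\sum_v\sum_{t\le K}\varphi(\ell_v(t)).
\]
A step on $e=uv$ adds $z_e/K$ to $\ell_u(t-1)$ and to $\ell_v(t-1)$ for each $t$ in the old window. The function $\varphi$ is convex, with $\varphi'(a)=(1-a)^{-2}$. So the subtracted term of $\Psi$ grows by at least
\[
\frac{z_e}{K}\sum_{t\in I_e}\frac{q_u(t)^{-2}+q_v(t)^{-2}}2\ge U_e>(1+\delta)\lambda_e .
\]
Each step therefore lowers $\Psi$ by at least $\delta\lambda_e\ge\delta^2/m$.

Initially $\Psi\le0$. By Observation~\ref{obs:phi}, $\varphi(\ell_v(t))$ is at most the sum of $\lambda_e$ over the edges $e\in E_v$ with $t>-c_e$. Hence we always have $\Psi\ge\sum_e\lambda_ec_e-\sum_e\lambda_e(c_e+K)\ge-Km$. The number of steps is at most $m^2/\delta^3$.
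\end{proof}

\begin{algbox}
\textbf{Algorithm 2.} \SM$(G)$
\begin{enumerate}
\item Compute the schedule of Lemma~\ref{lem:schedule}. Set $R_v=1$ for all $v$, and $\theta=1-15\delta$.
\item Independently, each edge $e=uv$ picks slot $t\in I_e$ with probability
\[
\frac{z_e}{(1+\delta)\lambda_e\,K\,q_u(t)q_v(t)},
\]
and then sets $\hat z_e=\theta^2p_e\,q_u(t)q_v(t)$. With the remaining probability it is discarded.
\item Go over the edges in order of slot. Call $e=uv$ in slot $t$ \emph{eligible} if $u$ and $v$ are unmatched, $R_u\ge\theta q_u(t)$, and $R_v\ge\theta q_v(t)$. If $e$ is eligible, let $\rho_e=\hat z_e/(R_uR_v)$, query $e$ with probability $\rho_e/p_e$, and multiply $R_u$ and $R_v$ by $1-\rho_e$.
\end{enumerate}
\end{algbox}

The probabilities in step 2 sum to at most one by Lemma~\ref{lem:schedule}. An eligible edge has $\rho_e\le p_e$ and joins the matching with probability $\rho_e$. For small $\delta$, we always have $R_v\ge0.229\,\theta(1-p_0)\ge1/5$.

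\begin{theorem}\label{thm:small}
There is a constant $p_0>0$ for which \SM{} gives a polynomial-time $0.77$-approximation on all weighted simple graphs with $\max_ep_e\le p_0$.
\end{theorem}
\begin{proof}
Since $p_e\le\lambda_e\le(1+O(p_0))p_e$, for every $t\in I_e$ we have
\begin{equation}\label{eq:mean}
(1-O(\delta))\,z_e/K\le\E\bigl[\hat z_e\mathbf 1[e\text{ picks }t]\bigr]\le z_e/K .
\end{equation}

Condition for now on all the slot choices. Let $Y_v=\mathbf 1[v\text{ is unmatched}]/R_v\le5$. An eligible edge $e$ at $v$ sets $Y_v$ to zero with probability $\rho_e$ and otherwise divides it by $1-\rho_e$. So $Y_v$ is a martingale with mean $1$. For $u\ne v$, only the edge $uv$ can change $Y_u$ and $Y_v$ together. Hence $\E[Y_uY_v]=1$ until that edge is processed, and $\E[Y_uY_v]\le1/(1-p_0)$ afterwards. By the martingale property, $\Cov(Y_u,Y_v)\le2p_0$ even when the two are evaluated at different steps.

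Let $S_v(t)$ be the sum of $\hat z_{vr}Y_r$ over the edges $vr$ in slots up to $t$, where $Y_r$ is evaluated just before that edge. An eligible edge $vr$ lowers $R_v$ by $R_v\rho_{vr}=\hat z_{vr}Y_r$. Thus $R_v\ge1-S_v(t)$ throughout slot $t$. Let $\hat\ell_v(t)$ be the sum of $\hat z_{vr}$ over the same edges. The neighbors $r$ are distinct and $\hat z_{vr}\le p_0$. So $S_v(t)$ has conditional mean $\hat\ell_v(t)$ and conditional variance at most $25p_0\hat\ell_v(t)+2p_0\hat\ell_v(t)^2$.

Now fix $e=uv$ and condition only on its own slot. Then $\hat\ell_v(t)$ is a sum of independent terms in $[0,p_0]$, with mean at most $\ell_v(t)+p_0$ by~\eqref{eq:mean}. It follows that
\[
\E[S_v(t)]\le\ell_v(t)+p_0,\qquad\Var(S_v(t))=O(p_0).
\]
For $j=0,\dots,K$, let $t_j$ be the last slot with $\ell_v(t_j)\le j\delta$. By Chebyshev's inequality, $S_v(t_j)\le(j+1)\delta$ holds for all $j$, except with probability $O(p_0/\delta^3)=O(\delta)$. Since $S_v$ is nondecreasing, on this event every slot $t$ satisfies
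\[
S_v(t)\le\ell_v(t)+2\delta\le\ell_v(t-1)+3\delta .
\]
Hence $R_v\ge q_v(t)-3\delta\ge\theta q_v(t)$ throughout slot $t$. The same holds for $u$.

Let $\mathcal G$ be the event that $R_u$ and $R_v$ pass the eligibility test when $e$ is reached. Given its slot, $e$ is matched with probability
\[
\hat z_e\,\E[Y_uY_v\mathbf 1_{\mathcal G}]\ge\hat z_e\bigl(1-25\Pr[\overline{\mathcal G}]\bigr)\ge(1-O(\delta))\,\hat z_e .
\]
By~\eqref{eq:mean}, every edge is matched with probability at least $(1-O(\delta))\beta x_e$. This is at least $0.77x_e$ for a small enough constant $\delta$. Take $p_0=\delta^4$.
\end{proof}

\subsection{Separation from Oblivious Matching}

The guarantee of an oblivious algorithm holds for every distribution of the realized graph. The next theorem therefore shows that no oblivious algorithm matches Theorem~\ref{thm:small}, and that small marginals alone are not enough for it. The graph is a dense core with pendant edges, a shape long used against greedy algorithms~\cite{DyerFrieze,KMT}.

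\begin{theorem}\label{thm:hard}
Let $p_0,\gamma\in(0,1)$ and let $n$ be large enough. There is a distribution over subgraphs of $K_{n,n}$ such that every edge has probability at most $p_0$, a perfect matching always exists, and every query commit algorithm matches at most $(3/4+\gamma)n$ edges in expectation.
\end{theorem}
\begin{proof}
Pick a uniformly random perfect matching $\pi$. In each edge of $\pi$, independently call a random end-point a \emph{hub} and the other a \emph{leaf}. Give every edge of $K_{n,n}$ an independent coin that is heads with probability $p=p_0/2$. An edge is realized if it is in $\pi$, or if it joins two hubs and its coin is heads. Each edge has probability at most $p+1/n\le p_0$.

We may assume that the algorithm is deterministic and never repeats a query. Let $X$ be the number of edges of $\pi$ that it matches. These edges use one hub each, and the other matched edges use two. So the matching has size at most $(n+X)/2$.

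A query $ab\notin\pi$ \emph{hits} $a$ if $b$ is a hub and the coin of $ab$ is heads. A hub that is hit becomes matched outside $\pi$. Call an edge $e\in\pi$ \emph{lucky} if it is queried before either of its end-points is hit. Fix all the randomness except which end-point of $e$ is the hub. The two runs agree until an end-point of $e$ is first hit, and in one of them that end-point is the hub. So unless $e$ is lucky, it is matched in at most one of the two runs. If $L$ is the number of lucky edges, then $\E[X]\le(n+\E[L])/2$. It remains to show that $\E[L]\le4\gamma n$.

Choose a constant $k$ with $(1-p)^k\le\gamma$. Call a leaf \emph{quick} if its partner is among the first $k$ hubs with which it is queried. If an edge is lucky and its leaf is not quick, then the first $k$ such queries all have tails. Coins between hubs and leaves do not affect the run, so this has probability at most $\gamma$.

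To count quick leaves, condition on the coins and on the set of hubs, with $h$ hubs on the left. Then $\pi$ is uniform among $h!\,(n-h)!$ matchings. Let $j=\lceil\gamma n\rceil$. A matching $\pi$ with at least $j$ quick leaves is determined by a set of $j$ quick leaves, the position in $\{1,\dots,k\}$ at which each meets its partner, and the partners of all other leaves. Indeed, this information suffices to simulate the run. If the set has $j_1$ leaves on the right and $j_2$ on the left, then the other partners can be chosen in $h!\,(n-h)!/(j_1!\,j_2!)$ ways. Since $j_1!\,j_2!\ge j!/2^j$, the probability of $j$ or more quick leaves is at most $2^n(2k)^j/j!=o(1)$. Hence $\E[L]\le(2\gamma+o(1))n$.
\end{proof}

\appendix

\section{Omitted Proofs}\label{app:omitted}

\subsection{Omitted Proofs of Section~\ref{sec:prices}}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Vertex $u$ receives a proposal exactly when $B_u(y)>y_u$, where
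\[
B_u(y)=\max_{v\ne u}\Bigl(W_{uv}-\max\bigl\{y_v,\ \max_{r\ne u,v}(W_{vr}-y_r)\bigr\}\Bigr).
\]
Let $D=2m$ and $\zeta=\eps\eta/n$. We use three properties of $B_u$.
\begin{enumerate}
\item[(i)] For every outcome of $W$, we have $|B_u(y)-B_u(y')|\le\|y-y'\|_\infty$.
\item[(ii)] For fixed $y$, each term of the outer maximum has density at most $1/\eta$. So $B_u(y)$ lies in a given interval of length $\zeta$ with probability at most $\eps$.
\item[(iii)] For $y\ge0$, the value $B_u(y)$ is at most the total realized weight, whose mean is at most $m$. So $\Pr[B_u(y)>D]\le1/2$.
\end{enumerate}

Draw $L$ independent samples of $W$ by simulation, and keep them fixed. Let $\Gamma$ be the set of points of $[0,D]^V$ whose coordinates are multiples of $\zeta/4$. Consider the events $B_u(y)>y_u+\zeta$ and $B_u(y)\ge y_u-\zeta$, for all $u$ and all $y\in\Gamma$. The logarithm of their number is polynomial. By Hoeffding's inequality, for a polynomial $L$, with probability at least $1-\eps$ all their empirical frequencies are within $\eps$ of their probabilities. Assume that this holds.

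Let $Q_u(y)$ be the $\lceil\alpha L\rceil$-th largest sampled value of $B_u(y)$, and let $T_u(y)$ be the point of $[0,D]$ closest to $Q_u(y)$. By (i), $\|T(y)-T(y')\|_\infty\le\|y-y'\|_\infty$. With $\gamma=\zeta/(4D)$, the map $(1-\gamma)T$ is therefore a contraction of $[0,D]^V$. Iterating it $\lceil\gamma^{-1}\ln\gamma^{-1}\rceil$ times from $0$ gives a point with $\|y-(1-\gamma)T(y)\|_\infty\le\gamma D$, and hence $\|y-T(y)\|_\infty\le\zeta/2$. Rounding down gives $y\in\Gamma$ with $\|y-T(y)\|_\infty\le\zeta$. We return this $y$.

If $Q_u(y)\le D$, then $y_u+\zeta\ge Q_u(y)$, so at most an $\alpha$ fraction of the samples have $B_u(y)>y_u+\zeta$. If $Q_u(y)>D$, then $y_u+\zeta\ge D$ and (iii) applies. In both cases $\Pr[B_u(y)>y_u+\zeta]\le\alpha+\eps$, and (ii) gives $P_u(0)\le\alpha+2\eps$.

If $y_u>\eta\ge\zeta$, then $T_u(y)>0$, so $Q_u(y)\ge T_u(y)\ge y_u-\zeta$. At least an $\alpha$ fraction of the samples then have $B_u(y)\ge y_u-\zeta$, and (ii) gives $P_u(0)\ge\alpha-2\eps$.
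\end{proof}

\subsection{Omitted Proofs of Section~\ref{sec:properties}}

\begin{proof}[Proof of Claim~\ref{clm:calc}]
Let $\Lambda$ be the left side of the claimed inequality. We take $\omega=1.6$ for $f\le0.3$, $\omega=1.9$ for $0.3<f\le0.4$, and $\omega=2.2$ for $0.4<f\le0.6$. By concavity of the logarithm,
\begin{equation}\label{eq:tangent}
\ln\bigl((1-f)^2+V\bigr)-\omega V\le\omega(1-f)^2-1-\ln\omega .
\end{equation}
In the definition of $J_\omega$, the second entry of the maximum minus the first is the derivative of
\[
G_\omega(x)=1.1\ln\frac{1+3x}{1+x}+0.4x-\omega\ln(1+x).
\]
This derivative has the sign of $1.2x^2+(1.6-3\omega)x+2.6-\omega$. So the first entry is the larger one exactly between the roots $x_1<x_2$ of this quadratic. To four decimals:
\[
\begin{array}{c|cccc}
\omega&x_1&x_2&G_\omega(x_1)&G_\omega(x_2)\\\hline
1.6&0.3615&2.3052&0.1194&-0.0300\\
1.9&0.1802&3.2364&0.0504&\\
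2.2&0.0816&4.0851&0.0147&
\end{array}
\]

\textbf{Case $f\le0.3$.} We integrate the second entry and add the full excess of the first, which is $G_{1.6}(x_1)-G_{1.6}(x_2)<0.15$. Using $\ln(3-2f)\le\ln3-2f/3$,
\[
J_{1.6}(f)\le f^2\bigl(1.1\ln(3-2f)+0.15\bigr)+0.4f(1-f)\le1.36f^2-0.73f^3+0.4f(1-f).
\]
If $f\le0.2$, then $(1-f)^{-2}\le1.6$, and so
\[
\ln\bigl((1-f)^2+V\bigr)-1.6V\le2\ln(1-f)\le-2f-f^2-\tfrac23f^3 .
\]
Hence $\Lambda\le f(-0.015+0.16f-1.39f^2)$. This is negative because the quadratic has no real root.

If $0.2<f\le0.3$, then~\eqref{eq:tangent} gives $\Lambda\le0.13-1.215f+2.76f^2-0.73f^3$. This bound is convex on $[0.2,0.3]$ and is below $-0.005$ at both ends.

\textbf{Case $f>0.3$.} Now $(1-f)/f<7/3<x_2$. We integrate the first entry and add the excess of the second on $[0,x_1]$. This gives $J_\omega(f)\le\omega f^2\ln(1/f)+c_\omega f^2$, with $c_{1.9}=0.051$ and $c_{2.2}=0.015$. By~\eqref{eq:tangent},
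\[
\Lambda\le\omega\bigl((1-f)^2+f^2\ln(1/f)\bigr)-1-\ln\omega+(c_\omega+0.2)f^2+1.585f .
\]
The second derivative of $(1-f)^2+f^2\ln(1/f)$ is $2\ln(1/f)-1$, which is positive for $f\le0.6$. So the bound is convex in $f$, and it suffices to check the ends of the two intervals. For $\omega=1.9$ it is below $-0.006$ at $f=0.3$ and below $-0.005$ at $f=0.4$. For $\omega=2.2$ it is below $-0.005$ at $f=0.4$ and below $-0.003$ at $f=0.6$.
\end{proof}

\section{The Price of Information (PoI)}\label{app:poi}

In this model each edge has an independent nonnegative value $X_e$, with a given finitely supported distribution. Inspecting $e$ costs $c_e>0$ and reveals $X_e$. The algorithm outputs a matching $M$ of inspected edges. Its utility is the value of $M$ minus all the costs paid.

Define $\chi_e$ by $\E[(X_e-\chi_e)^+]=c_e$, and let $\kappa_e=\min\{X_e,\chi_e\}$. We use the following known fact~\cite{KWW,Singla}. The expected utility of any algorithm is at most $\E[\sum_{e\in M}\kappa_e]$, with equality if the algorithm always selects every inspected edge that has $X_e>\chi_e$.

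\begin{theorem}
Matching on general graphs has a polynomial-time $0.59$-approximation in the PoI model.
\end{theorem}
\begin{proof}
As in~\cite{GKS}, we replace each edge by one copy per value. Let $k_1>k_2>\cdots$ be the positive values of $\kappa_e$. Copy $i$ has weight $k_i$ and probability $\Pr[\kappa_e=k_i\mid\kappa_e\le k_i]$. The largest realized weight among the copies is distributed as $\max\{\kappa_e,0\}$. By the fact above, $\opt$ of this query commit instance is at least the optimal utility.

Run \PG{} on this instance. The copies of $e$ share their noise, so they are reached in decreasing order of weight. If one is skipped, so are all later ones. We inspect $e$ when its first copy is queried, and we report copy $i$ as realized exactly when $\kappa_e=k_i$. This reproduces the distribution of the run. If an inspected edge has $X_e>\chi_e$, then $\kappa_e=k_1$ and the edge is selected at once. The expected utility thus equals $\alg$, which is at least $0.59\,\opt$ by Theorem~\ref{thm:main}.
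\end{proof}

\end{document}
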